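\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\MZV}{\mathfrak{Z}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Regular polygons and multiple zeta values]{Dirichlet eigenvalues of regular polygons and multiple zeta values: a short proof}
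\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berghaus, Georgiev, Monien and Radchenko showed that the Dirichlet eigenvalues of the regular $N$-gon that tend to radial eigenvalues of the disk have expansions in powers of $1/N$ whose coefficients are built from multiple zeta values. We give a short self-contained proof, in which each order of the expansion is obtained by solving one Poisson equation on the disk. Combining the same recursion with known properties of single-valued polylogarithms, we also prove their conjecture that only single-valued multiple zeta values occur.
\end{abstract}

\maketitle

\section{Introduction}
For a bounded domain $\Omega\subset\RR^2$ we write $0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ for its Dirichlet eigenvalues. These are the numbers $\lambda$, counted with multiplicity, for which the problem
\[\Delta\phi+\lambda\phi=0\quad\text{in }\Omega\,,\qquad \phi=0\quad\text{on }\partial\Omega\]
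has a nonzero solution. Let $\DD$ be the unit disk, put $\lambda_k=\lambda_k(\DD)$, and let $\Pp_N$ be the regular $N$-gon of area~$\pi$. This note concerns the expansion of $\lambda_k(\Pp_N)$ in powers of~$1/N$.

For $k=1$ the terms up to order six were found in the works of Molinari~\cite{Mo}, Grinfeld and Strang~\cite{GS}, and Boady~\cite{Bo}, and Jones~\cite{Jo} identified two more numerically. The series begins
\begin{equation}\label{eq:first}
\frac{\lambda_1(\Pp_N)}{\lambda_1}=1+\frac{4\zeta(3)}{N^3}+\frac{(12-2\lambda_1)\zeta(5)}{N^5}+O(N^{-6})\,.
\end{equation}
Its structure to all orders was determined by Berghaus, Georgiev, Monien and Radchenko~\cite{BGMR}. More recently, Dahne, G\'omez-Serrano and Pech-Alberich~\cite{DGP} supplied explicit error bounds for a truncation of that construction, as part of their proof that $\lambda_1(\Pp_N)$ decreases with~$N$.

To state the result of~\cite{BGMR} we need the multiple zeta values
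\[\zeta(a_1,\dots,a_r)=\sum_{0<n_1<\dots<n_r}\frac1{n_1^{a_1}\cdots n_r^{a_r}}\,,\]
where the $a_i$ are positive integers and $a_r\ge2$. Let $\MZV_n$ be the $\QQ$-span of those of weight $a_1+\dots+a_r=n$, with $\MZV_0=\QQ$ and $\MZV_1=0$.

\begin{theorem}[{\cite[Theorem~1]{BGMR}}]\label{thm:main}
There are polynomials $C_n\in\MZV_n[\lambda]$, $n\ge1$, with the following property. For every $k$ such that $\lambda_k$ has a radial eigenfunction, that is, such that $\sqrt{\lambda_k}$ is a zero of the Bessel function $J_0$, one has
\[\frac{\lambda_k(\Pp_N)}{\lambda_k}\sim1+\sum_{n\ge1}\frac{C_n(\lambda_k)}{N^n}\,,\qquad N\to\infty\,.\]
\end{theorem}

Our purpose is to give a simpler proof. The proof in~\cite{BGMR} starts from exact solutions of the Helmholtz equation, given by Vekua's integral representation, and expands their boundary values. We expand the differential equation instead. After a conformal change of variables it depends on the shape of the polygon only through the elementary factor $|1-w|^{-4/N}$, and each order in $1/N$ is a Poisson equation on the disk. One statement (Proposition~\ref{prop:poisson}) solves all these equations. We therefore need neither Vekua's representation and the expansion of its kernel, nor the expansion of a hypergeometric function in Nielsen polylogarithms, nor the harmonic-number identity for $J_0$ proved in~\cite{BGMR}. The spectral theorem replaces the bound of Moler and Payne~\cite{MP}.

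Several ingredients come from earlier work. Molinari~\cite{Mo} already applied perturbation theory to the conformally transplanted problem, and our ansatz is a boundary layer expansion of the classical kind~\cite{VL}. From~\cite{BGMR} we keep the variable $w=z^N$, the normalizations of the eigenvalue and of the Bessel function, and the idea of a recursion graded by the weight of polylogarithms. Lemma~\ref{lem:circle} is a weak form of \cite[Proposition~1]{BGMR} and is likewise proved by differentiation. The difference is that we find the constant of integration by Parseval's formula, which removes the regularization at $w=1$ and the need to keep track of convergent words.

It was conjectured in \cite[Conjecture~1]{BGMR} that the coefficients of $C_n$ lie in Brown's subspace $\MZV_n^{\sv}\subseteq\MZV_n$ of single-valued multiple zeta values~\cite{Br2}. This was verified there for $n\le14$, and numerically in~\cite{BJMR} for $n=15,16$. We know of no earlier proof for all $n$. The transplanted equation is invariant under reflection in the unit circle, and this turns out to explain the conjecture.

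\begin{theorem}\label{thm:sv}
For every $n\ge1$ we have $C_n\in\MZV_n^{\sv}[\lambda]$.
\end{theorem}

The proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:polylog} and~\ref{sec:proof}. Theorem~\ref{thm:sv} is proved in Section~\ref{sec:sv}, using results of Brown and Schnetz that are needed nowhere else.

\section{Multiple polylogarithms and the Poisson equation}\label{sec:polylog}
For a tuple $\ba=(a_1,\dots,a_r)$ of positive integers, of weight $|\ba|=a_1+\dots+a_r$, put
\[\Li_{\ba}(w)=\sum_{0<n_1<\dots<n_r}\frac{w^{n_r}}{n_1^{a_1}\cdots n_r^{a_r}}\,,\qquad \Li_\emptyset=1\,.\]
For $r\ge1$ the coefficient of $w^n$ is at most $n^{-a_r}(1+\log n)^{r-1}$. Hence the coefficients are square-summable, and they are summable if $a_r\ge2$. Termwise differentiation gives
\begin{equation}\label{eq:diff}
d\,\Li_{a_1,\dots,a_{r-1},a_r+1}=\Li_{\ba}\frac{dw}{w}\quad(r\ge1)\,,\qquad
d\,\Li_{a_1,\dots,a_r,1}=\Li_{\ba}\frac{dw}{1-w}\quad(r\ge0)\,,
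\end{equation}
so $\Li_{\ba}$ continues analytically across the arc $T=\partial\DD\sm\{1\}$. We use the two classical product rules. By~\eqref{eq:diff}, the Leibniz rule and induction, $\Li_{\ba}\Li_{\bb}$ is a sum of polylogarithms of weight $|\ba|+|\bb|$. By splitting a product of two series according to the relative order of the summation variables, $\MZV_m\MZV_n\subseteq\MZV_{m+n}$.

Let $\Bb_n$ be the $\QQ$-vector space of functions on $T$ spanned by $c\,\Li_{\ba}(w)$ and $c\,\Li_{\ba}(\ol w)$, where $0\le|\ba|\le n$ and $c\in\MZV_{n-|\ba|}$.

\begin{lemma}\label{lem:circle}
If $g\in\Bb_m$ and $h\in\Bb_n$, then $gh\in\Bb_{m+n}$.
\end{lemma}
\begin{proof}
First, the mean of $gh$ over the circle lies in $\MZV_{m+n}$. Indeed, let $\ba$ and $\bb$ be nonempty. By Parseval's formula $\Li_{\ba}$, $\Li_{\ba}\Li_{\bb}$ and their conjugates have mean zero, while $\Li_{\ba}(w)\Li_{\bb}(\ol w)$ has mean
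\[\sum_{0<n_1<\dots<n_r=m_l>\dots>m_1>0}\frac1{n_1^{a_1}\cdots n_r^{a_r}\,m_1^{b_1}\cdots m_l^{b_l}}\,.\]
Splitting according to the relative order of the variables turns this into a sum of multiple zeta values of weight $|\ba|+|\bb|$, each with last exponent $a_r+b_l\ge2$.

Next, on $T$ we have
\[\frac{d\ol w}{\ol w}=-\frac{dw}{w}\,,\qquad \frac{d\ol w}{1-\ol w}=\frac{dw}{w}+\frac{dw}{1-w}\,.\]
Thus the three pairs $\{\frac{dw}{w},\frac{dw}{1-w}\}$, $\{\frac{d\ol w}{\ol w},\frac{d\ol w}{1-\ol w}\}$ and $\{\frac{dw}{1-w},\frac{d\ol w}{1-\ol w}\}$ span the same $\QQ$-vector space~$V$. By~\eqref{eq:diff} we can integrate $\Li_{\ba}(w)$, $\ba\ne\emptyset$, against the first pair, $\Li_{\ba}(\ol w)$ against the second, and constants against the third. Therefore $d\Bb_j=\Bb_{j-1}V$ for $j\ge1$, where the right side denotes the span of the products.

Now we use induction on $m+n$, the case $mn=0$ being trivial. By the induction hypothesis $d(gh)=g\,dh+h\,dg$ lies in $\Bb_{m+n-1}V=d\Bb_{m+n}$. Since $T$ is connected, $gh$ differs from an element of $\Bb_{m+n}$ by a constant. Taking means shows that this constant lies in $\MZV_{m+n}\subseteq\Bb_{m+n}$.
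\end{proof}

From now on we write
\[t=\log|w|\,,\qquad s=\log|1-w|\,,\qquad L=|w|^2\Delta=4\,(w\partial_w)(\ol w\partial_{\ol w})\,.\]
Let $\Ii_n$ be the $\QQ$-vector space of functions on $\DD\sm\{0\}$ spanned by
\[c\,t^j\re\big(\Li_{\ba}(w)\Li_{\bb}(\ol w)\big)\,,\qquad c\in\MZV_i\,,\quad i+j+|\ba|+|\bb|=n\,,\]
where $i,j\ge0$ and $\ba$, $\bb$ are not both empty. These functions are $O(|w|^{3/4})$ as $w\to0$. We have $s=-\re\Li_1\in\Ii_1$ and, by the product rules,
\begin{equation}\label{eq:graded}
\Ii_m\Ii_n\subseteq\Ii_{m+n}\,,\qquad\MZV_m\Ii_n\subseteq\Ii_{m+n}\,,\qquad t\,\Ii_n\subseteq\Ii_{n+1}\,.
\end{equation}

\begin{proposition}\label{prop:poisson}
For every $F\in\Ii_n$ the equation $Lv=F$ has a solution $v\in\Ii_{n+2}$ that extends continuously to $\ol\DD$ and is equal on $\partial\DD$ to a constant $\beta\in\MZV_{n+2}$.
\end{proposition}
\begin{proof}
Let $g=\Li_{\ba}$ and $h=\Li_{\bb}$ with $\ba,\bb$ nonempty, and let $G$, $H$ be obtained from them by raising the last index by one. Then $wG'=g$ and $wH'=h$, and $G$, $H$ are continuous on $\ol\DD$ and vanish at~$0$. We have
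\begin{align*}
L(t^jG\ol H)&=4t^jg\ol h+2jt^{j-1}(g\ol H+G\ol h)+j(j-1)t^{j-2}G\ol H\,,\\
L(t^{j+1}G)&=2(j+1)t^jg+j(j+1)t^{j-1}G\,.
\end{align*}
Taking real parts and using induction on $j$, we find $p\in\Ii_{n+2}$, continuous on $\ol\DD$, with $Lp=F$.

On $T$ we have $t=0$, so Lemma~\ref{lem:circle} gives $p=\beta+q$ on $T$, where $\beta\in\MZV_{n+2}$ and $q\in\Ii_{n+2}$ is a linear combination of functions $\re\Li_{\ba}$, $\ba\ne\emptyset$. The harmonic function $q$ has square-summable coefficients, so it is the Poisson integral of its boundary values $p-\beta$. These are continuous, and hence $q$ is continuous on $\ol\DD$. Take $v=p-q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Put $\eps=1/N$. We realize $\Pp_N$ as the image of $\DD$ under the Schwarz--Christoffel map $f$ given by $f(0)=0$ and $f'(z)=c_N(1-z^N)^{-2\eps}$, where $c_N>0$. By the beta integral the circumradius is $f(1)=c_N\Gamma(1+\eps)\Gamma(1-2\eps)/\Gamma(1-\eps)$, and the area equals $\pi$ when $f(1)^2=2\pi\eps/\sin(2\pi\eps)=\Gamma(1+2\eps)\Gamma(1-2\eps)$. With the Taylor series of $\log\Gamma$ at $1$ this gives
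\begin{equation}\label{eq:cN}
c_N^{-2}=\frac{\Gamma(1+\eps)^2\,\Gamma(1-2\eps)}{\Gamma(1-\eps)^2\,\Gamma(1+2\eps)}
=\exp\Big(\sum_{n\ge3\text{ odd}}\frac{2^{n+1}-4}{n}\,\zeta(n)\eps^n\Big)\,.
\end{equation}

We look for an approximate eigenvalue $\mu$ and eigenfunction $\phi$ of the form
\begin{equation}\label{eq:ansatz}
\mu=c_N^{-2}\lambda e^{2\kappa}\,,\qquad\phi(f(z))=u(w)\,,\quad w=z^N\,.
\end{equation}
Write $x=\kappa+\eps t$. Since $|z|^2\Delta_z=N^2L$ and $\mu|zf'(z)|^2=\lambda e^{2x-4\eps s}$, we have
\begin{equation}\label{eq:residual}
(\Delta\phi+\mu\phi)(f(z))=\frac{N^2R(w)}{|zf'(z)|^2}\,,\qquad\text{where}\quad R=Lu+\eps^2\lambda e^{2x-4\eps s}u\,.
\end{equation}

Without the factor $e^{-4\eps s}$, the equation $R=0$ would be solved by $u=y(x)$, where
\[y''+\lambda e^{2x}y=0\,,\qquad y(0)=0\,,\quad y'(0)=1\,.\]
This differential equation shows that the Taylor coefficients of $y$ lie in $\QQ[\lambda]$. If $J_0(\sqrt\lambda)=0$, it also shows that $y(x)$ is a constant multiple of $J_0(\sqrt\lambda\,e^x)$, and thus an entire function of~$e^{2x}$. We set $u=y(x)+v$, so that
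\begin{equation}\label{eq:E}
R=Lv+\eps^2E\,,\qquad E=\lambda e^{2x}\big((e^{-4\eps s}-1)\,y(x)+e^{-4\eps s}\,v\big)\,.
\end{equation}
We first solve the problem formally, with $\eps$ and $\lambda$ as indeterminates.

\begin{proposition}\label{prop:formal}
There are series $\kappa=\sum_{n\ge2}\kappa_n\eps^n$ and $v=\sum_{n\ge2}v_n\eps^n$, with $\kappa_n\in\MZV_n[\lambda]$ and $v_n\in\Ii_n[\lambda]$, such that $R=0$ in $\DD\sm\{0\}$ and $u=0$ on $\partial\DD$ as formal power series in $\eps$. Each $v_n$ is continuous on $\ol\DD$ and constant on $\partial\DD$.
\end{proposition}
\begin{proof}
Suppose that $\kappa_i$ and $v_i$ have been found for $i<n$. They determine the coefficient $E_{n-2}$ of $\eps^{n-2}$ in $E$. In each of $x$, $\eps s$ and $v$ the coefficient of $\eps^i$ has weight $i$, and every term in the expansion of $E$ contains $s$ or some $v_i$ as a factor. Hence $E_{n-2}\in\Ii_{n-2}[\lambda]$ by~\eqref{eq:graded}. Applying Proposition~\ref{prop:poisson} to the coefficient of each power of $\lambda$, we get $v_n$ with
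\[Lv_n=-E_{n-2}\,,\qquad v_n|_{\partial\DD}=\beta_n\in\MZV_n[\lambda]\,.\]
On $\partial\DD$ we have $u=y(\kappa)+v$. Since $y(\kappa)=\kappa+O(\kappa^2)$, the coefficient of $\eps^n$ there is $\kappa_n+\beta_n$ plus an element of $\MZV_n[\lambda]$ determined by the $\kappa_i$ with $i<n$. We choose $\kappa_n$ to make it vanish.
\end{proof}

To pass from formal series to eigenvalues we use the following standard estimate, in which $\|\cdot\|$ is the norm of $L^2(\Omega)$.

\begin{lemma}\label{lem:quasi}
Let $\Omega$ be a bounded domain and let $\psi\in C^2(\Omega)\cap C(\ol\Omega)$ be a nonzero real function with $\psi|_{\partial\Omega}=0$ and $\Delta\psi\in L^2(\Omega)$. Then $\min_j|\lambda_j(\Omega)-\mu|\le\|\Delta\psi+\mu\psi\|/\|\psi\|$ for every $\mu\in\RR$.
\end{lemma}
\begin{proof}
For $\delta>0$ the function $\psi_\delta=\operatorname{sgn}(\psi)\max(|\psi|-\delta,0)$ is Lipschitz with compact support in $\Omega$, and $\|\nabla\psi_\delta\|^2=-\int\psi_\delta\,\Delta\psi\le\|\psi\|\,\|\Delta\psi\|$. Letting $\delta\to0$ gives $\psi\in H^1_0(\Omega)$. So $\psi$ lies in the domain of the Dirichlet Laplacian, and the claim follows by expanding it in eigenfunctions.
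\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $C_n$ by the identity of formal power series
\begin{equation}\label{eq:Cn}
1+\sum_{n\ge1}C_n(\lambda)\eps^n=c_N^{-2}\exp\Big(2\sum_{n\ge2}\kappa_n\eps^n\Big)\,.
\end{equation}
By~\eqref{eq:cN} and Proposition~\ref{prop:formal} we have $C_n\in\MZV_n[\lambda]$. Now put $\lambda=\lambda_k$, fix $M\ge2$, and truncate $\kappa$ and $v$ after the terms of order $\eps^M$. It suffices to show that the resulting number $\mu$ satisfies
\begin{equation}\label{eq:goal}
\lambda_k(\Pp_N)=\mu+O(\eps^{M-1/2})\,,
\end{equation}
since $M$ is arbitrary. All implied constants depend only on $k$ and $M$.

For the moment regard $\eps\in[0,\frac1{12}]$ as a real variable. On $\partial\DD$ the function $u$ equals a constant $\beta=O(\eps^{M+1})$. In the punctured disk we claim that
\begin{equation}\label{eq:bound}
|R(w)|\ll\eps^{M+1}\,|w|^{1/2}\,|1-w|^{-1/2}\,.
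\end{equation}
The Taylor coefficients of $R$ in $\eps$ vanish up to order $M$, and $Lv$ is a polynomial in $\eps$ of degree at most $M$. By Taylor's theorem we therefore only need to bound $\partial_\eps^{M+1}(\eps^2E)$. Since $x$ is bounded above, $e^{2x}$, $y(x)$ and their derivatives in $x$ are bounded. So each term of $\partial_\eps^{M+1}(\eps^2E)$ is the product of a bounded function, a monomial in $s$ and $t$, and one of
\[e^{-4\eps s}-1\,,\qquad s\,e^{-4\eps s}\,,\qquad v_n\,e^{-4\eps s}\,.\]
These three functions are $O(|w|^{3/4})$ near $0$, the $v_n$ are bounded, and $e^{-4\eps s}\ll|1-w|^{-1/3}$. The exponents in~\eqref{eq:bound} leave room for the logarithms $s$ and $t$, and the claim follows.

Now let $\eps=1/N$ with $N\ge12$, and put $\psi=\phi-\beta$ with $\phi$ as in~\eqref{eq:ansatz}. This function is continuous on $\ol{\Pp_N}$ and vanishes on the boundary. It is of class $C^2$ also at the center, because $y(x)$ is an entire function of $|z|^2$, and each term of $v(z^N)$ is a power of $\log|z|$ times a real-analytic function vanishing to order at least $N$. As $N\to\infty$, the function $\psi(f(z))$ tends uniformly to a nonzero multiple of $J_0(\sqrt\lambda\,|z|)$. Since $|f'|\ge2^{-2\eps}c_N\gg1$, it follows that $\|\psi\|\gg1$. By~\eqref{eq:residual}, \eqref{eq:bound} and the substitution $w=z^N$,
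\[\|\Delta\phi+\mu\phi\|^2\ll\eps^{2M-2}\int_{\DD}\frac{|z|^{N-4}}{|1-z^N|}\,dA(z)
=\eps^{2M-1}\int_{\DD}\frac{dA(w)}{|w|^{1+2\eps}\,|1-w|}\ll\eps^{2M-1}\,.\]
As $\Delta\psi+\mu\psi=\Delta\phi+\mu\phi-\mu\beta$, Lemma~\ref{lem:quasi} yields an eigenvalue of $\Pp_N$ within $O(\eps^{M-1/2})$ of~$\mu$.

It remains to identify its index. The polygon $\Pp_N$ lies between two disks whose radii tend to~$1$, so $\lambda_j(\Pp_N)\to\lambda_j$ for each $j$ by domain monotonicity. By Siegel's theorem, $J_0$ has no positive zero in common with any $J_m$, $m=1,2,\dots$ (see \cite[\S15.28]{Wa}), so $\lambda_k$ is a simple eigenvalue of the disk. Since $\mu\to\lambda_k$, the eigenvalue we have found is $\lambda_k(\Pp_N)$ for all large $N$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{remark}
The first terms can be computed by hand. Since $E_0=E_1=0$, the terms of orders $2$ and $3$ in $\kappa$ and $v$ vanish, and then $E_2=-4\lambda st$ and $E_3=8\lambda(s^2t-st^2)$. Let $\langle\,\cdot\,\rangle$ denote the mean over the circle $|w|=e^t$. Averaging $Lv_n=-E_{n-2}$ gives $\beta_n=\int_{-\infty}^0t\,\langle E_{n-2}\rangle\,dt$. From $\langle s\rangle=0$ and $\langle s^2\rangle=\frac12\sum_{m\ge1}e^{2mt}/m^2$ we get $\kappa_4=0$ and $\kappa_5=-\beta_5=-\lambda\zeta(5)$. Together with~\eqref{eq:cN} and~\eqref{eq:Cn}, this recovers~\eqref{eq:first}.
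\end{remark}

\section{Single-valuedness of the coefficients of $C_n$}\label{sec:sv}
Brown's single-valued polylogarithms~\cite{Br1} are real-analytic functions $P_\omega$ on $\CC\sm\{0,1\}$, indexed by words $\omega$ in the letters $0$ and $1$. They grow at most like a power of the logarithm at $0$, $1$ and $\infty$, and they satisfy
\begin{equation}\label{eq:svdiff}
\partial_wP_{\omega a}=\frac{P_\omega}{w-a}\,,\qquad a\in\{0,1\}\,.
\end{equation}
One has $P_{0^j}=(2t)^j/j!$ for $j\ge0$, all other $P_\omega$ tend to $0$ as $w\to0$, and $P_1=2s$. The space $\MZV_n^{\sv}$ is spanned over $\QQ$ by the regularized values $P_\omega(1)$ for words of length $|\omega|=n$. It contains $\zeta(n)$ for odd $n\ge3$, and $\MZV_m^{\sv}\MZV_n^{\sv}\subseteq\MZV_{m+n}^{\sv}$; see~\cite{Br2}.

Put $\Ss_n=\sum_{|\omega|\le n}\MZV^{\sv}_{n-|\omega|}P_\omega$. We quote three facts from Schnetz~\cite[\S2]{Sc}; for the last two see Theorem~2.33 of the arXiv version, where (iii) takes the form that the series $\mathsf{x}_1'$ has single-valued coefficients.
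\begin{enumerate}
\item[(i)] $\Ss_m\Ss_n\subseteq\Ss_{m+n}$.
\item[(ii)] $\Ss_n$ is stable under the substitution $w\mapsto1/w$.
\item[(iii)] $\partial_{\ol w}\Ss_n\subseteq\ol w^{\,-1}\Ss_{n-1}+(\ol w-1)^{-1}\Ss_{n-1}$ for $n\ge1$.
\end{enumerate}
It follows by induction that $\Ss_n$ is also stable under $w\mapsto\ol w$. Indeed, if $F\in\Ss_n$, then by (iii) and~\eqref{eq:svdiff} the function $F(\ol w)$ differs from an element of $\Ss_n$ by an antiholomorphic function. The latter is constant by the growth condition, and the behavior at $0$ puts the constant in $\MZV_n^{\sv}$. By~\eqref{eq:svdiff} and this symmetry, both $w\partial_w$ and $\ol w\partial_{\ol w}$ have right inverses $\Ss_n\to\Ss_{n+1}$. Hence $\Ss_n\subseteq L\Ss_{n+2}$.

\begin{proof}[Proof of Theorem~\ref{thm:sv}]
Call a function odd if it changes sign under the reflection $w\mapsto1/\ol w$. This reflection preserves $\Ss_n$, commutes with $L$, and fixes the function $t-2s\in\Ss_1$. The formal solution $u=\sum_n u_n\eps^n$ of Proposition~\ref{prop:formal} satisfies
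\begin{equation}\label{eq:symmetric}
Lu=-\eps^2\lambda\,e^{2\kappa+2\eps(t-2s)}\,u\,.
\end{equation}
We show by induction that $\kappa_n\in\MZV_n^{\sv}[\lambda]$ and that $u_n$ is the restriction of an odd element of $\Ss_n[\lambda]$. By~\eqref{eq:cN} and~\eqref{eq:Cn} this implies the theorem. To start, $\kappa_0=\kappa_1=0$, $u_0=0$ and $u_1=t$.

Let $n\ge2$. By~\eqref{eq:symmetric}, $Lu_n$ is the restriction of an odd element of $\Ss_{n-2}[\lambda]$. We write this element as $L\Phi$ with $\Phi\in\Ss_n[\lambda]$ and replace $\Phi$ by its odd part. Then $u_n-\Phi$ is harmonic in $\DD\sm\{0\}$ and vanishes on $T$. By Schwarz reflection it extends to a harmonic function on $\CC\sm\{0,1\}$ that grows at most like a power of the logarithm at $0$, $1$ and $\infty$. Such a function is a linear combination of $1$, $s$ and $t$, so the vanishing on $T$ forces $u_n=\Phi+\alpha t$ with $\alpha\in\CC[\lambda]$.

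As $w\to0$ we have $v_n\to0$ and $\Phi=Q(t)+o(1)$, where $Q$ is a polynomial whose coefficient of $t^j$ lies in $\MZV^{\sv}_{n-j}[\lambda]$. Writing $[\eps^n]$ for the coefficient of $\eps^n$, we obtain the identity of polynomials in $t$
\[[\eps^n]\,y(\kappa+\eps t)=Q(t)+\alpha t\,.\]
The constant terms give $[\eps^n]\,y(\kappa)\in\MZV_n^{\sv}[\lambda]$, and hence $\kappa_n\in\MZV_n^{\sv}[\lambda]$. The linear terms give $\alpha=[\eps^{n-1}]\,y'(\kappa)-Q'(0)\in\MZV_{n-1}^{\sv}[\lambda]$. Thus $\Phi+\alpha t$ is an odd element of $\Ss_n[\lambda]$, which completes the induction.
\end{proof}

\end{document}
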